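\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TM}{\mathbb TM}
\newcommand{\JJ}{\mathbb J}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\Oo}{\Omega^{\circ}}
\newcommand{\ii}{\mathrm i}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Imag}{Im}

\title{Equivariant Moment Maps in Generalized K\"ahler Geometry\\
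and the Optimal Regularity of Their Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold with a twisted generalized complex structure and an arbitrary volume form. We prove that the volume-preserving generalized Hamiltonian group admits an equivariant moment map on the whole space of compatible almost generalized complex structures. Its density is the generalized scalar curvature minus an explicit integral of areas of geodesic triangles, and it is log-H\"older continuous. This extends Goto's existence theorem for weighted symplectic manifolds, in which the density is only known to be bounded.

We also show that this regularity is optimal. For every stronger modulus of continuity and in every even dimension at least four, there is a weighted symplectic manifold on which no equivariant moment map has a density with that modulus. On a rational symplectic manifold of dimension at least six, every weight admits a moment map with smooth density if and only if $c_1(M)\in\R[\omega]$.
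\end{abstract}

\section{Introduction}
By the work of Fujiki~\cite{Fu} and Donaldson~\cite{Do}, the Hermitian scalar curvature is a moment map for the Hamiltonian group acting on compatible almost complex structures. Generalized K\"ahler versions are due to Boulanger~\cite{Bo} for toric manifolds and to Goto~\cite{Go1} for structures of symplectic type. For an arbitrary generalized complex structure one must choose a volume form, and the generalized scalar curvature then satisfies the moment map equation only up to a correction~\cite{Go2}. The correction vanishes on the adapted structures of Apostolov, Streets and Ustinovskiy~\cite{ASU}, and an equivariant moment map exists on the whole space if at least one structure is adapted~\cite{Go2}.

Goto~\cite{Go3} recently removed this hypothesis for a symplectic manifold with a weighted volume form. He obtained a moment map with an $L^\infty$ density and asked two questions \cite[Problems 1.3 and 1.4]{Go3}. Can the density be taken smooth? Does the existence theorem hold in generalized K\"ahler geometry?

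To formulate our answers, let $M^{2n}$ be closed and connected, let $H$ be a closed three-form, and put $d_H=d+H\wedge$. Fix an $H$-twisted generalized complex structure $\JJ$ on $\TM=TM\oplus T^*M$ and a volume form $\nu$. A section $e$ of $\TM$ acts by the derivation $L_e=d_H\,e+e\,d_H$. A local pure spinor $\psi$ of $\JJ$, normalized by $\nu$, determines a real local section $Z$ of $\TM$ by
\begin{equation}\label{eq:Z}
 d_H\psi=\tfrac{\ii}{2}\,Z\cdot\psi .
\end{equation}
The derivation $L_Z$ and the vector part of $Z$ are globally defined. Set
\[
 \g_\nu=\{f\in C^\infty(M,\R):Z(f)=0\},\qquad \{f,g\}=(\JJ df)(g),
\]
and let $G_\nu$ be the group generated by the flows of $L_{\JJ df}$, for time-dependent $f\in\g_\nu$. It acts on the space $\B$ of almost generalized complex structures $\J$ that commute with $\JJ$ and make $-\J\JJ$ positive definite. The symplectic form of $\B$ is
\[
 \Omega_\J(A,B)=\int_M\Oo_\J(A,B)\,\nu,\qquad \Oo_\J(A,B)=\tfrac14\tr(\J AB).
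\]
Write $V_f=L_{\JJ df}\J$. An \emph{equivariant moment map} is a map $\mu$ from $\B$ to the continuous dual $\g_\nu'$ such that
\begin{equation}\label{eq:moment}
 D_\J\pair{\mu}{f}[A]=\Omega_\J(A,V_f),\qquad
 \pair{\mu(\mathsf F\J)}{f}=\pair{\mu(\J)}{f\circ\varphi^{-1}}
\end{equation}
whenever $\mathsf F\in G_\nu$ covers the diffeomorphism $\varphi$. A \emph{density} of $\mu(\J)$ is a function $m$ with $\pair{\mu(\J)}f=\int fm\,\nu$ for all $f\in\g_\nu$. The structure $\J$ is \emph{adapted} if $L_Z\J=0$.

The possible values $\J(x)$ form a Hermitian symmetric space $\D_x\cong U(n,n)/(U(n)\times U(n))$. Let $\Delta(P,Q,R)$ be the signed $\Oo$-area of the geodesic triangle with vertices $P,Q,R\in\D_x$.

\begin{theorem}[Existence for arbitrary $\JJ$ and $\nu$]\label{thm:main}
The action of $G_\nu$ on $(\B,\Omega)$ has the equivariant moment map
\begin{equation}\label{eq:mu}
 \pair{\mu(\J)}{f}=\int_M f\,\bigl(S(\J)-R(\J)\bigr)\,\nu .
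\end{equation}
Here $S(\J)$ is the generalized scalar curvature \eqref{eq:S} and, with $\J_t=e^{tL_Z}\J$,
\begin{equation}\label{eq:R}
 R(\J)(x)=\frac1{2\log2}\int_0^\infty
 \Delta\bigl(\J_{-t}(x),\J(x),\J_t(x)\bigr)\,\frac{dt}{t^2}.
\end{equation}
The function $R(\J)$ vanishes if $\J$ is adapted. For every $\J$ it is log-H\"older continuous:
\begin{equation}\label{eq:log}
 |R(\J)(x)-R(\J)(y)|\le \frac{C_\J}{|\log d(x,y)|}\qquad\bigl(d(x,y)\le\tfrac12\bigr).
\end{equation}
\end{theorem}

This answers the second question. The structure $\JJ$ may have any type, its type may jump, and the adapted locus may be empty.

The setting of~\cite{Go3} is the case in which $H=0$, $\JJ$ comes from a symplectic form $\omega$, and $\nu=e^h\omega^n/n!$. Then $Z=X_h$, where $\iota_{X_h}\omega=-dh$, and we write $\g_h$ and $G_h$ for $\g_\nu$ and $G_\nu$. The space $\A(M,\omega)$ of compatible almost complex structures is a $G_h$-invariant symplectic submanifold of $\B$. Thus Theorem~\ref{thm:main} contains the existence statement of \cite[Theorem 1.1]{Go3}, with a continuous density in place of a bounded one.

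The idea of averaging a quantity with bounded defect along the flow of $Z$ is taken from~\cite{Go3}. We measure the defect by geodesic triangles, following Shelukhin~\cite{Sh}. We then integrate it over all time scales instead of applying an ergodic theorem. That an almost additive sequence can be replaced by a continuous potential is a general theorem of Cuneo~\cite{Cu}, and H\"older regularity can be lost in that generality~\cite{HS}. Formula \eqref{eq:R} supplies a potential that is natural and has an explicit modulus, the same as in the Craig--Simon theorem on the density of states~\cite{CS}.

We turn to the first question. A \emph{modulus} is a continuous concave increasing function $\varpi$ with $\varpi(0)=0$. Let $C^\varpi$ be the space of functions with finite norm
\[
 \|u\|_\varpi=\sup|u|+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\varpi(d(x,y))}.
\]
Densities are not unique, and neither are equivariant moment maps. The next theorem allows for both ambiguities.

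\begin{theorem}[Optimality of the modulus]\label{thm:sharp}
Let $\varpi$ be a modulus with $\varpi(r)\log r\to0$ as $r\to0$. Let $(M^{2n},\omega)$ be a closed connected symplectic manifold satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $M$ is the product of a surface of genus two and a two-torus, both of area one.
\item[(b)] $2n\ge6$, and some $C\in H_2(M;\Z)$ has $\omega(C)=0$ and $c_1(C)\ne0$.
\end{enumerate}
Then there is $h\in C^\infty(M,\R)$ such that no equivariant moment map for $G_h$ on $\A(M,\omega)$ has a density in $C^\varpi$ at any point of $\A(M,\omega)$.
\end{theorem}

Taking $\varpi(r)=|\log r|^{-2}$ near $0$ excludes all H\"older densities. The product of (a) with any closed connected symplectic manifold of positive dimension satisfies (b), so there are examples in every even dimension at least four. On the other hand, a moment map with smooth density always exists when $c_1(M)\in\R[\omega]$, in particular in dimension two (Proposition~\ref{prop:reduction}). For rational symplectic classes the two results give a criterion.

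\begin{theorem}[Criterion for smooth densities]\label{thm:criterion}
Suppose that $2n\ge6$ and that $[\omega]$ is a multiple of a rational class. The following are equivalent.
\begin{enumerate}
\item[(i)] $c_1(M)\in\R[\omega]$.
\item[(ii)] For every $h$, some equivariant moment map on $\A(M,\omega)$ has a smooth density at every $J$.
\item[(iii)] For every $h$, some equivariant moment map on $\A(M,\omega)$ has a H\"older density at some $J$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:sharp} we construct periodic orbits of $X_h$ that sweep out a closed surface with $c_1\neq0$, apart from short gaps at saddle points. Equivariance determines how the orbit integral of a density changes along the family. The total change is a Chern number, so the integral must jump across a gap. But the orbits on the two sides of a gap of width $\delta$ are polynomially close and have period $O(\log(1/\delta))$. This forbids a jump for functions in $C^\varpi$. The difficulty is to keep the period constant along the family while $h$ stays bounded in $C^k$. We do this by attaching $k+1$ auxiliary saddles to the orbits.

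\subsection*{Open problems}
We do not prove the criterion for all closed symplectic manifolds. Our construction needs an integral class, and it uses an $h$-principle that is unavailable in dimension four.
\begin{problem}
Does Theorem~\ref{thm:criterion} hold in dimension four, and for irrational $[\omega]$?
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:scalar} fixes conventions and computes the variation of $S$. Section~\ref{sec:triangle} studies $R$, and Section~\ref{sec:moment} proves Theorem~\ref{thm:main}. Section~\ref{sec:cocycle} reduces the regularity question to an equation involving $c_1$. Section~\ref{sec:model} constructs the periodic orbits, and Section~\ref{sec:sharp} proves Theorems~\ref{thm:sharp} and~\ref{thm:criterion}. Section~\ref{sec:goto} treats the regularity of the particular moment map of~\cite{Go3}.

\section{Geometric framework and the generalized scalar curvature}\label{sec:scalar}
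Proposition~\ref{prop:modified} below is Goto's modified moment map identity~\cite{Go2}; compare~\cite{GST} for almost complex structures. We include a short proof, which fixes the constants. For the basic theory of spinors see~\cite{Gu}.

\subsection{Conventions}
We use $\pair{v+\xi}{v+\xi}=\xi(v)$ and $(v+\xi)\cdot\alpha=\iota_v\alpha+\xi\wedge\alpha$. For $e=v+\xi$ we write $e(f)=v(f)=2\pair e{df}$ and $\dv e=\dv_\nu v$. The operator $L_e=\mathcal L_v+(d\xi+\iota_vH)\wedge$ acts on sections and endomorphisms of $\TM$ by commutators, and
\begin{equation}\label{eq:L}
 L_{df}=0,\qquad L_{fe}=fL_e+df\cdot e\,\cdot,\qquad [L_e,L_{e'}]=L_{L_ee'}.
\end{equation}
An \emph{automorphism} is an operator $\mathsf F=e^B\wedge\varphi^*$ on forms, with $B$ a real two-form, that commutes with $d_H$. The flow of $L_e$ consists of automorphisms.

Let $K_\J$ be the line of pure spinors annihilated by the $\ii$-eigenbundle of an almost generalized complex structure $\J$. The Mukai pairing gives a Hermitian form
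\[
 (\alpha,\beta)\,\nu=\pm\,\ii^{-n}(\alpha\wedge\overline\beta^{\top})_{\rm top},
\]
where $\top$ reverses the order of factors and the sign makes the form positive on $K_\J$. It is invariant under $\mathfrak{so}(\TM)$, and for real $e$
\begin{equation}\label{eq:leibniz}
 (L_e\alpha,\beta)+(\alpha,L_e\beta)=e\bigl((\alpha,\beta)\bigr)+(\alpha,\beta)\dv e .
\end{equation}
Let $\phi$ be a local unit section of $K_\J$. Since $e-\ii\J e$ annihilates $\phi$,
\begin{equation}\label{eq:clifford}
 (e_1\cdot e_2\cdot\phi,\phi)=\pair{e_1}{e_2}+\ii\pair{e_1}{\J e_2}.
\end{equation}

Put $\Lambda_\phi(e)=2\Imag(L_e\phi,\phi)$. By \eqref{eq:L} and \eqref{eq:clifford}, $\Lambda_\phi(fe)=f\Lambda_\phi(e)+(\J e)(f)$. Hence there is a unique real local section $Y=Y_\phi$ of $\TM$ with
\begin{equation}\label{eq:Y}
 \Lambda_\phi(e)=2\pair Ye+\dv(\J e).
\end{equation}
Replacing $\phi$ by $e^{\ii\theta}\phi$ adds $2e(\theta)$ to $\Lambda_\phi(e)$ and $2d\theta$ to $Y$.

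\begin{lemma}\label{lem:Z}
The section $Z$ in \eqref{eq:Z} equals $Y_\psi$. The derivation $L_Z$ is globally defined and preserves $\JJ$ and $\nu$. For every function $f$, the derivation $L_{\JJ df}$ preserves $\JJ$, and $\dv(\JJ df)=-Z(f)$.
\end{lemma}
\begin{proof}
Integrability of $\JJ$ gives a unique real $Z$ satisfying \eqref{eq:Z}. If $l$ is a section of the $\ii$-eigenbundle, then $L_l\psi=l\cdot d_H\psi=\ii\pair lZ\psi$. On the other hand, \eqref{eq:leibniz} and \eqref{eq:Y} give
\[
 2(L_e\psi,\psi)=\dv(e+\ii\JJ e)+2\ii\pair{Y_\psi}e .
\]
Extending complex linearly and taking $e=l$ shows that $Z=Y_\psi$. Thus $Z$ is well defined modulo exact one-forms, and $L_Z$ is global.

From $d_H^2=0$ we get $d_H(Z\cdot\psi)=0$, so $L_Z\psi=\frac\ii2\pair ZZ\psi$. Taking $l=df-\ii\JJ df$ gives $L_{\JJ df}\psi=\ii L_l\psi=-\pair lZ\psi$. Both derivations therefore preserve $K_\JJ$, and \eqref{eq:leibniz} gives their divergences.
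\end{proof}

It follows that $[L_{\JJ df},L_{\JJ dg}]=L_{\JJ d\{f,g\}}$, that $\g_\nu$ is a Lie algebra, and that $G_\nu$ preserves $\JJ$ and $\nu$. An automorphism preserving $\JJ$ and $\nu$ maps unit sections of $K_\JJ$ to unit sections, so it commutes with $L_Z$.

\subsection{The variation formula}
\begin{lemma}\label{lem:var}
Let $\phi_s$ be unit sections of $K_{\J^s}$ for a path $\J^s$ with velocity $A$. Write $(\dot\phi,\phi)=\ii\theta$. Then
\[
 \tfrac{d}{ds}\Lambda_{\phi_s}(e)=\Oo(A,L_e\J)+2e(\theta).
\]
\end{lemma}
\begin{proof}
After a change of phase we may assume $\theta=0$. Let $\hat a$ denote the action of $a\in\mathfrak{so}(\TM)$ on forms. Applying \eqref{eq:clifford} to $\hat a=\frac12[e_1,e_2]$ gives $(\hat a\phi,\phi)=-\frac\ii4\tr(\J a)$, and by linearity this holds for all $a$. Since $\hat a$ and $\hat b$ are skew-Hermitian,
\[
 2\ii\Imag(\hat b\phi,\hat a\phi)=([\hat b,\hat a]\phi,\phi)=\tfrac\ii4\tr(\J[a,b]).
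\]
Put $B=L_e\J$, $a=\frac12\J A$ and $b=\frac12\J B$. Then $[a,\J]=A$ and $[b,\J]=B$. Therefore $\dot\phi=\hat a\phi$, and $L_e\phi\equiv\hat b\phi$ modulo $\phi$. Using \eqref{eq:leibniz} and $(\dot\phi,\phi)=0$, we find
\[
 \tfrac d{ds}\Lambda_{\phi_s}(e)=4\Imag(L_e\phi,\dot\phi)
 =\tfrac12\tr(\J[a,b])=\tfrac14\tr(\J AB).\qedhere
\]
\end{proof}

For $\J\in\B$ define
\begin{equation}\label{eq:S}
 S(\J)=2\pair YZ+\dv(\JJ Y+\J Z).
\end{equation}
This equals both $\Lambda_\psi(Y)+\dv(\J Z)$ and $\Lambda_\phi(Z)+\dv(\JJ Y)$. Since $L_{d\theta}=0$, the first expression is independent of the phase of $\phi$, and the second of the phase of $\psi$. So $S(\J)$ is a smooth function on $M$. It is four times the generalized scalar curvature of~\cite{Go2}.

\begin{proposition}\label{prop:modified}
For every $f\in C^\infty(M,\R)$,
\begin{equation}\label{eq:modified}
 D_\J\Bigl(\int_MfS\,\nu\Bigr)[A]=\Omega_\J(A,V_f)+\int_Mf\,\Oo(A,L_Z\J)\,\nu .
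\end{equation}
\end{proposition}
\begin{proof}
Choose phases with $\theta=0$. By Lemma~\ref{lem:var} and \eqref{eq:Y},
\[
 2\pair{\dot Y}e=\Oo(A,L_e\J)-\dv(Ae).
\]
In particular $\dot Y$ is a global section. The second expression for $S$ gives $\dot S=\Oo(A,L_Z\J)+\dv(\JJ\dot Y)$. Finally,
\[
 \int_Mf\dv(\JJ\dot Y)\,\nu=\int_M2\pair{\dot Y}{\JJ df}\,\nu=\Omega_\J(A,V_f).\qedhere
\]
\end{proof}

\section{Geodesic triangles and the long-time density}\label{sec:triangle}
The space $\D_x$ is a Hadamard manifold for the metric $\tr(A^2)$, and $\Oo$ is a constant multiple of its K\"ahler form. By the theorem of Domic and Toledo~\cite{DT} (see also~\cite{CO}), there is a constant $D_n$ such that
\begin{equation}\label{eq:DT}
 |\Delta(P,Q,R)|\le D_n\qquad\text{for all }P,Q,R\in\D_x .
\end{equation}
Let $\varphi_t$ be the flow of the vector part of $Z$. The automorphism $e^{tL_Z}$ induces isometries $\D_{\varphi_tx}\to\D_x$ that preserve $\Oo$. Write $\Delta_t(x)=\Delta(\J_{-t}(x),\J(x),\J_t(x))$.

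\subsection{The modulus of continuity}
\begin{proposition}\label{prop:log}
The integral \eqref{eq:R} converges uniformly and satisfies \eqref{eq:log}.
\end{proposition}
\begin{proof}
The function $\Delta_t(x)$ is smooth in $(t,x)$. The path $t\mapsto\J_t(x)$ has uniformly bounded speed, so the triangle has perimeter $O(|t|)$. Hence $\Delta_t=O(t^2)$, and $\Delta_t/t^2$ is smooth. Together with \eqref{eq:DT}, this proves uniform convergence.

Work in a local frame of $\TM$ in which the pairing and $\JJ$ are constant, so that all $\D_x$ are identified. By Gronwall's inequality, the map $x\mapsto\J_t(x)$ has derivative at most $Ce^{C|t|}$. When the vertices of a geodesic triangle move, the derivative of its area is the integral of $\Oo(\xi,\cdot)$ over the boundary, where $\xi$ is a Jacobi field on each side. In nonpositive curvature $|\xi|$ is convex, so it is bounded by the largest speed of a vertex. It follows that $|d_x\Delta_t|\le C_1e^{C_1t}$ for $t\ge1$.

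Let $r=d(x,y)$. Splitting the integral at $1$ and at $T\ge1$ gives
\[
 |R(\J)(x)-R(\J)(y)|\le C_2\bigl(re^{C_1T}+T^{-1}\bigr).
\]
For small $r$, take $T=|\log r|/(2C_1)$.
\end{proof}

\subsection{Variation with respect to $\J$}
\begin{proposition}\label{prop:Rvar}
Let $\J^s$, $0\le s\le1$, be a smooth path in $\B$, and let $f\in\g_\nu$. Then
\begin{equation}\label{eq:Rvar}
 \int_Mf\bigl(R(\J^1)-R(\J^0)\bigr)\nu
 =\int_0^1\!\!\int_Mf\,\Oo(\partial_s\J^s,L_Z\J^s)\,\nu\,ds .
\end{equation}
\end{proposition}
\begin{proof}
Define the \emph{area} of a path in $\D_x$ as the integral of $\Oo$ over a disc bounded by the path followed by the geodesic back to its starting point. Let $a_\J(T,x)$ be the area of $t\mapsto\J_t(x)$, $0\le t\le T$. Then $a_\J(T,x)=O(T^2)$ as $T\to0$. Cutting the path over $[-t,t]$ at $0$ gives
\begin{equation}\label{eq:defect}
 a_\J(2t,\varphi_{-t}x)-a_\J(t,\varphi_{-t}x)-a_\J(t,x)=\Delta_t(x).
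\end{equation}
Put $q_\J(t)=t^{-1}\int f\,a_\J(t,\cdot)\,\nu$. The measure $f\nu$ is invariant under $\varphi_t$, so
\[
 q_\J(2t)-q_\J(t)=\frac1{2t}\int_M f\Delta_t\,\nu .
\]
Integrate against $dt/t$ over $(0,T]$. The left side telescopes, and $q_\J(t)\to0$ as $t\to0$. We obtain
\begin{equation}\label{eq:frullani}
 \int_MfR(\J)\,\nu=\lim_{T\to\infty}\frac1{\log2}\int_T^{2T}q_\J(t)\,\frac{dt}t .
\end{equation}

Next apply Stokes' theorem to the map $(s,t)\mapsto(e^{tL_Z}\J^s)(x)$ on $[0,1]\times[0,T]$:
\[
 a_{\J^1}(T,x)-a_{\J^0}(T,x)
 =\int_0^1\!\!\int_0^T\Oo(\partial_s\J^s,L_Z\J^s)(\varphi_tx)\,dt\,ds+E_T(x).
\]
Up to signs, $E_T(x)$ is the sum of the area of a geodesic quadrilateral and the areas of the sides $t=0$ and $t=T$. The quadrilateral contributes at most $2D_n$. The two sides are isometric images of the paths $s\mapsto\J^s(x)$ and $s\mapsto\J^s(\varphi_Tx)$, whose areas are bounded because $M$ is compact. Thus $E_T$ is bounded uniformly in $T$ and $x$.

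Integrating against $f\nu/T$ shows that $q_{\J^1}(T)-q_{\J^0}(T)$ equals the right side of \eqref{eq:Rvar} up to $O(1/T)$. Now use \eqref{eq:frullani}.
\end{proof}

\section{Construction of the moment map}\label{sec:moment}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:log} gives \eqref{eq:log}, so $\mu(\J)\in\g_\nu'$. By \eqref{eq:Rvar}, the function $\J\mapsto\int fR(\J)\nu$ is smooth, and its differential is the last term of \eqref{eq:modified}. Subtracting proves the first identity in \eqref{eq:moment}.

Let $\mathsf F=e^B\wedge\varphi^*$ be an automorphism preserving $\JJ$ and $\nu$. It intertwines the constructions of $Y$ and $Z$, commutes with $e^{tL_Z}$, and preserves geodesics and areas in the spaces $\D_x$. Hence
\begin{equation}\label{eq:natural}
 S(\mathsf F\J)=\varphi^*S(\J),\qquad R(\mathsf F\J)=\varphi^*R(\J).
\end{equation}
This proves equivariance, even under all such automorphisms. If $\J$ is adapted, then $\J_t=\J$ and $R(\J)=0$.
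\end{proof}

\begin{remark}
In~\cite{Go2} the algebra $\g_\nu$ is extended by an abelian copy of itself. Up to normalization, $(f,g)$ acts by $V_f+gL_Z\J$. By \eqref{eq:modified} and \eqref{eq:Rvar}, this vector field has the Hamiltonian $\int\bigl(f(S-R)+gR\bigr)\nu$. These Hamiltonians are $G_\nu$-equivariant by \eqref{eq:natural}, and $\Omega(gL_Z\J,g'L_Z\J)=0$. So the extended action also has an infinitesimally equivariant moment map, and the obstruction class of \cite[Section 2.3]{Go2} always vanishes for it.
\end{remark}

\section{Regularity and the Ricci cocycle}\label{sec:cocycle}
From now on $H=0$, $\nu=e^h\omega^n/n!$, and $\psi$ is a constant multiple of $e^{h/2}e^{\ii\omega}$. Then $\JJ df=X_f$ and $Z=X_h$. We identify $J\in\A(M,\omega)$ with $\J=\operatorname{diag}(J,-J^*)$, so that $\Oo(A,B)=\frac12\tr_{TM}(JAB)$ as in~\cite{Go3}. That paper removes the constants from $\g_h$. This makes no difference here, since constants act trivially and brackets have mean zero.

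\subsection{Reduction to a cohomological equation}
For a closed two-form $\eta$ consider the following equation for a function $u$:
\begin{equation}\label{eq:coh}
 \int_Mu\,\{f,g\}\,\nu=\int_Mf\,\eta(X_h,X_g)\,\nu\qquad\text{for all }f,g\in\g_h .
\end{equation}
For $\eta=\omega$ the right side vanishes. For $\eta=d\beta$, the relation $[X_h,X_g]=0$ and integration by parts give
\begin{equation}\label{eq:exact}
 \int_Mf\,d\beta(X_h,X_g)\,\nu=-\int_M\beta(X_h)\{f,g\}\,\nu .
\end{equation}

\begin{proposition}\label{prop:reduction}
Let $\mathcal R$ be $C^\infty$ or $C^\varpi$, and let $\eta$ represent $c_1(M)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some equivariant moment map on $\A(M,\omega)$ has a density in $\mathcal R$ at some $J$.
\item[(ii)] Some equivariant moment map on $\A(M,\omega)$ has a density in $\mathcal R$ at every $J$.
\item[(iii)] Equation \eqref{eq:coh} has a solution $u\in\mathcal R$.
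\end{enumerate}
If $c_1(M)\in\R[\omega]$, they hold with $\mathcal R=C^\infty$ for every $h$.
\end{proposition}
\begin{proof}
By \eqref{eq:modified}, the difference of the values of a moment map at two points has a smooth density. So (i) and (ii) are equivalent.

Two equivariant moment maps differ by a continuous functional that vanishes on brackets, and any such functional may be added. Since one exists by Theorem~\ref{thm:main}, a function $m\in\mathcal R$ is a density at $J$ of some equivariant moment map if and only if
\begin{equation}\label{eq:inf}
 \Omega_J(V_f,V_g)+\int_Mm\{f,g\}\,\nu=0\qquad(f,g\in\g_h).
\end{equation}

We compute the first term. Here $K_\J=\Lambda^{0,n}\cong\det T^{1,0}M$. For a one-form $\xi$, both $\Lambda_\phi(\xi)$ and $\dv(\J\xi)$ vanish, so $Y$ is a one-form. By its transformation law, $\frac\ii2Y$ is the connection form of a unitary connection on $K_\J$. Hence $\eta_J=-dY$ represents $4\pi c_1(M)$.

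Apply Lemma~\ref{lem:var} to the pullbacks of $\phi$ by the flow of $X_g$, with $e=X_h$. In this case $2\theta=\Lambda_\phi(X_g)$, and the left side is $X_g\Lambda_\phi(X_h)$. Using \eqref{eq:Y}, we get
\[
 \Oo(V_g,V_h)=\eta_J(X_h,X_g)+X_g\dv(JX_h)-X_h\dv(JX_g).
\]
By \eqref{eq:natural}, the left side of \eqref{eq:modified} with $A=V_g$ is $\int S\{f,g\}\nu$. Therefore
\[
 \Omega_J(V_f,V_g)=\int_Mf\,\eta_J(X_h,X_g)\,\nu-\int_M\bigl(S-\dv(JX_h)\bigr)\{f,g\}\,\nu .
\]
So \eqref{eq:inf} says that $u=S-\dv(JX_h)-m$ solves \eqref{eq:coh} for $\eta_J$. By \eqref{eq:exact}, solvability in $\mathcal R$ depends only on $[\eta]$ modulo $\R[\omega]$. This proves the remaining assertions.
\end{proof}

\subsection{Families of periodic orbits}
We write $\tau$ for time along a Hamiltonian flow. Call a nonconstant periodic orbit \emph{regular} if it has an invariant neighborhood in which all orbits are periodic, with smoothly varying minimal period.

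\begin{lemma}\label{lem:orbits}
Let $u$ be a continuous solution of \eqref{eq:coh}. Let $\gamma_s$, with $s$ in an interval, be a smooth family of regular periodic orbits of $X_h$ in one level set of $h$. Suppose that $\eta=\lambda\omega+d\beta$ near these orbits, with $\lambda$ constant. Then $\oint_{\gamma_s}(u\,d\tau+\beta)$ is independent of $s$.
\end{lemma}
\begin{proof}
Take a small invariant neighborhood of one orbit. Its orbit space is a manifold, and compactly supported smooth functions on that manifold define elements of $\g_h$. Put $w=u+\beta(X_h)$. By \eqref{eq:exact}, $\int w\{f,g\}\nu=0$ for such $f$ and $g$.

If $\varphi^g_r$ is the flow of $X_g$, it follows that $\int w\,(f\circ\varphi^g_r)\,\nu$ is independent of $r$. Thus $\varphi^g_r$ preserves the orbit average of $w$. It also preserves the period. The vectors $X_g$ span $\ker dh$ at each point, so $\oint w\,d\tau$ is locally constant on level sets of $h$.
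\end{proof}

\section{A family of periodic orbits with constant period}\label{sec:model}
Throughout this section, $\varpi$ is as in Theorem~\ref{thm:sharp} and $S^1=\R/\Z$.

\subsection{Passage near a saddle}
Consider the Hamiltonian $xy$ on a fixed square $|x|,|y|\le r$, with the form $dx\wedge dy$. For small $v\neq0$, the points $|x|=|y|$ cut the level set $xy=v$ into four \emph{half-branches}, one along each half-axis. Each is parametrized by
\[
 \rho=\max(|x|,|y|)\in[\sqrt{|v|},r],\qquad |d\tau|=d\rho/\rho .
\]
Take two half-branches along the same half-axis, at levels $v_+$ and $v_-$. Suppose they are placed in an ambient space so that points with the same $\rho$ are within distance $\ell_0$. Comparing such points shows that the two integrals of $u\,d\tau$ differ by at most
\begin{equation}\label{eq:saddle}
 C\|u\|_\varpi\Bigl(\varpi(\ell_0)\,\bigl|\log|v_+|\bigr|+\bigl|\log|v_+/v_-|\bigr|\Bigr).
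\end{equation}

\subsection{The model}
Let $N$ be a double cover of $(\R/\Z)^2$ branched at two points of the circle $y=0$, with nontrivial monodromy along the other horizontal circles. It has genus two. The lift $\vartheta:N\to S^1$ of $y$ has connected level sets, and its only critical points are two saddles at level $0$. A vertical circle with trivial monodromy lifts to a transversal that meets each level once.

Choose an area form $\sigma$ of total area one with two properties. Near each saddle there are coordinates with $\vartheta=xy$ and $\sigma=dx\wedge dy$. Around the transversal there is a band $Q\times S^1$, where $Q$ is an interval, on which $\vartheta=y$ and $\sigma=dx\wedge dy$.

Let $T(v)$ be the period of the level $\vartheta=v$, and put $I(v)=\int_0^vT$. Then $I$ is an increasing homeomorphism of $\R$ with $I(v+1)=I(v)+1$. Counting half-branches shows that
\begin{equation}\label{eq:T}
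 T(v)+4\log|v|\quad\text{extends smoothly across }v=0 .
\end{equation}

Fix three open intervals $Q_1,Q_2,Q_3$ with disjoint closures in $Q$. Fix bump functions $\chi_1,\chi_3\ge0$ of $x$, supported in $Q_1$ and $Q_3$, each with integral one. For an integer $\ell\ge1$, equip $N\times S^1_s\times\R_t$ with the symplectic form
\[
 \omega_0=\sigma+\eta_0,\qquad \eta_0=ds\wedge(dt+\alpha),\qquad\alpha=\ell\chi_1(x)\,dx .
\]
If $F$ does not depend on $t$, its flow preserves $s$ and projects to the flow of $F(\cdot,s)$ on $N$. Moreover,
\begin{equation}\label{eq:tdot}
 \dot t=\partial_sF-\alpha(X_F).
\end{equation}
Consider a family of closed level curves $F(\cdot,s)=E$ that cross the band once, with $\dot x=-\partial_yF<0$. Let $\I(E,s)$ be the signed area between the curve and a fixed reference curve, so that
\[
 \partial_E\I=\oint d\tau,\qquad \partial_s\I=-\oint\partial_sF\,d\tau .
\]
Since $\oint\alpha=-\ell$, the change in $t$ over one turn is
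\begin{equation}\label{eq:drift}
 \ell-\partial_s\I(E,s).
\end{equation}

Fix a smooth function $v_0:\R\to\R$, transverse to $\Z$, with $v_0(s+1)=v_0(s)+\ell$. Let $s_1,\dots,s_q\in S^1$ be the \emph{crossing times}, at which $v_0\in\Z$. Let $P_\delta\subset S^1$ be the set of points at distance at least $\delta$ from all $s_j$. Put
\[
 c_0=I^{-1}\circ v_0,\qquad b_0(s)=\ell s-v_0(s),\qquad L=4\max|v_0'|+1,
\]
\[
 \Gamma_0=\{\vartheta-c_0(s)-\chi_1b_0(s)=0\}\subset N\times S^1 .
\]

\begin{proposition}\label{prop:model}
Let $V$ be an open neighborhood of $\Gamma_0$, and let $k\ge2$. For all small $\delta>0$ there are $F_\delta\in C^\infty_c(V)$ and a smooth family of regular periodic orbits
\[
 \gamma_s\subset\{F_\delta=0\}\cap\bigl(V\times[-L,L]\bigr),\qquad s\in P_\delta,
\]
of $X_{F_\delta}$ with the following properties.
\begin{enumerate}
\item[(i)] $\|F_\delta\|_{C^k}$ is bounded independently of $\delta$.
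\item[(ii)] $\gamma_s$ lies over $s$, projects to an embedded curve in $N$, and has $\oint_{\gamma_s}(dt+\alpha)=-\ell$.
\item[(iii)] There is $\varepsilon(\delta)$, tending to $0$ with $\delta$, such that for all $j$ and all $u\in C^\varpi(V\times[-L,L])$,
\[
 \Bigl|\oint_{\gamma_{s_j+\delta}}u\,d\tau-\oint_{\gamma_{s_j-\delta}}u\,d\tau\Bigr|\le\varepsilon(\delta)\|u\|_\varpi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $V$ and $k$, but not on $\delta$.

\emph{Step 1. Slowing down the crossings.}
Fix an odd integer $m\ge k+2$. Modify $c_0$ on short intervals around the $s_j$, keeping it strictly monotone there, to obtain a smooth function $c$ with
\[
 c(s)=c_0(s_j)\pm(s-s_j)^m\ \text{ near }s_j,\qquad |(I\circ c)'|\le2\max|v_0'| .
\]
Put $b(s)=\ell s-I(c(s))$. This function is periodic and smooth away from the $s_j$. By \eqref{eq:T} it is of class $C^{k+1}$. Let
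\[
 F^c=\vartheta-c(s)-\chi_1(x)b(s),
\]
regarded as a real function near its zero set. If the modified intervals are short enough, the zero set lies in $V$. The term $\chi_1b$ is an area-preserving shear of the band, so the area function of $F^c$ is $I(c(s)+E)+b(s)$.

\emph{Step 2. Inserting the controls.}
Over $Q_2$ and $Q_3$ we have $F^c=y'$, where $y'=y-c(s)$. Choose distinct points $\xi_0,\dots,\xi_k\in Q_2$. Choose cutoff functions $0\le\theta_i(x)\le1$ with small disjoint supports and with $\theta_i=1$ near $\xi_i$, and put $\theta=\sum\theta_i$. Let $g\ge0$ be a uniformly small function supported in $Q_2$, smooth except at the $\xi_i$, and equal to $|x-\xi_i|$ near the support of $\theta_i$. Over $Q_2$, replace $y'$ by the smooth function
\[
 G_\epsilon=(1-\theta)(y'-g)+\tfrac12\theta\,(y'^2-g^2)-\sum_{i=0}^k\epsilon_i\theta_i ,
\]
where $\epsilon=(\epsilon_0,\dots,\epsilon_k)$ is small.

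The function $G_0$ vanishes on the graph $y'=g(x)$, and $\partial_{y'}G_0>0$ on this graph except at its corners. Near the $i$th corner, $G_\epsilon=x_iy_i-\epsilon_i$ in the symplectic coordinates
\[
 x_i=\frac{y'+x-\xi_i}{\sqrt2},\qquad y_i=\frac{y'-x+\xi_i}{\sqrt2}.
\]
Suppose $E$ is small and all $E+\epsilon_i$ are positive. Then $G_\epsilon=E$ has a branch that is a graph close to $y'=g(x)$. Near $\xi_i$ it is $y'=\sqrt{2(E+\epsilon_i)+(x-\xi_i)^2}$, and elsewhere it depends smoothly on $(E,\epsilon)$. Integrating in $x$, we see that the replacement adds to the area function the quantity
\[
 \sum_{i=0}^k\Phi(E+\epsilon_i)+\Psi(E,\epsilon),\qquad \Phi(v)=v-v\log v,
\]
where $\Psi$ is smooth near the origin.

Over $Q_3$, replace $y'$ by the solution $F$ of $y'=F+\chi_3(x)w(F,s)$, where $w$ is small in $C^k$. This adds $w(E,s)$ to the area function. Allowing $\epsilon$ to depend on $s$, we obtain a Hamiltonian with
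\begin{equation}\label{eq:area}
 \I(E,s)=\ell s+I(c(s)+E)-I(c(s))+\sum_{i=0}^k\Phi(E+\epsilon_i(s))+\Psi(E,\epsilon(s))+w(E,s).
\end{equation}
Let $F_*$ be the Hamiltonian with $\epsilon=0$ and $w=0$. Let $\Gamma$ be the zero set of $F^c$, with its part over $Q_2$ replaced by the graph $y'=g(x)$. We take $g$ so small that $\Gamma\subset V$.

\emph{Step 3. Fixing a finite jet of the period.}
Let $s\in P_{\delta/2}$. Then $c(s)$ is at distance at least $(\delta/2)^m$ from $\Z$. By \eqref{eq:T}, each derivative of $T(c(s)+E)$ at $E=0$, and each derivative of $e^{T(c(s))}$, is bounded by a fixed power of $1/\delta$. Set
\[
 \epsilon_0(s)=\delta^{K_0}e^{T(c(s))},
\]
with $K_0$ so large that $\epsilon_0$ and $\Phi(\epsilon_0)$ are $O(\delta^{k+1})$ in $C^k(P_{\delta/2})$. The function
\[
 \Theta(E,s)=T(c(s)+E)-\log(E+\epsilon_0(s))+K_0\log\delta
\]
vanishes at $E=0$. Each of its derivatives at $E=0$ is again bounded by a fixed power of $1/\delta$. Put $\varrho=\delta^{K_1}$. For $K_1\ge k+2$ large enough, the $(k-1)$-jet of $z\mapsto\Theta(\varrho z,s)$ at $0$ tends to zero in $C^k(P_{\delta/2})$ as $\delta\to0$.

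Consider the map sending $(r_1,\dots,r_k)$ to the $(k-1)$-jet of $\sum_i\log(z+r_i)$ at $z=0$. It is a local diffeomorphism at $(1,\dots,k)$, because the jets of the functions $1/(z+i)$ are linearly independent by the Vandermonde determinant. Hence there are smooth functions $r_i(s)$, tending to $i$ in $C^k$, such that
\[
 \sum_{i=1}^k\log(z+r_i(s))=\sum_{i=1}^k\log(z+i)+\Theta(\varrho z,s)+O(z^k).
\]
Put $\epsilon_i=\varrho\,r_i$ for $1\le i\le k$. Then $\epsilon_i$ and $\Phi(\epsilon_i)$ are $O(\delta^{k+1})$ in $C^k$. For fixed $\delta$, as $E\to0$,
\begin{equation}\label{eq:jet}
 T(c(s)+E)-\sum_{i=0}^k\log(E+\epsilon_i(s))
 =-K_0\log\delta-\sum_{i=1}^k\log(E+i\varrho)+O(E^k).
\end{equation}
The explicit terms on the right do not depend on $s$.

\emph{Step 4. Fixing the period exactly.}
Since $\Phi'=-\log$, integration of \eqref{eq:jet} gives
\[
 I(c(s)+E)-I(c(s))+\sum_i\Phi(E+\epsilon_i(s))=\sum_i\Phi(\epsilon_i(s))+\Pi(E)+\mathcal E(E,s).
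\]
Here $\Pi$ is independent of $s$, and $\mathcal E$ is smooth near $E=0$ with $\mathcal E=O(E^{k+1})$. Let $\chi$ be a compactly supported cutoff equal to one on $[-1,1]$, and define
\[
 w(E,s)=-\sum_i\Phi(\epsilon_i(s))-\Psi(E,\epsilon(s))+\Psi(E,0)-\chi(E/E_1)\,\mathcal E(E,s).
\]
For fixed $\delta$, the last term tends to zero in $C^k$ as $E_1\to0$. So we can choose $E_1=E_1(\delta)$ with $w=O(\delta^{k+1})$ in $C^k$. By \eqref{eq:area},
\begin{equation}\label{eq:exactarea}
 \I(E,s)=\ell s+\Pi(E)+\Psi(E,0)\qquad(|E|<E_1,\ s\in P_{\delta/2}).
\end{equation}

Choose a cutoff $\zeta(s)$ that equals one on $P_{3\delta/4}$, vanishes outside $P_{2\delta/3}$, and has $i$th derivative $O(\delta^{-i})$. Multiply $\epsilon$ and $w$ by $\zeta$. Near each $s_j$, also multiply the term $I(c(s))-I(c(s_j))$ in $b$ by $\zeta$. The resulting Hamiltonian is smooth. On a fixed neighborhood of $\Gamma$ it differs from $F_*$ by $O(\delta)$ in $C^k$. Multiplying it by a fixed cutoff, supported in $V$ and equal to one near $\Gamma$, defines $F_\delta$. This proves (i).

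By \eqref{eq:drift} and \eqref{eq:exactarea}, every lift of a level curve with $|E|<E_1$ and $s\in P_{3\delta/4}$ is a closed orbit. Its minimal period is $\partial_E\I$. Let $\gamma_s$ be the lift at $E=0$ that has $t=0$ at a fixed value of $x\in Q\setminus\bigcup\overline{Q_i}$. These orbits are regular and satisfy (ii). By \eqref{eq:jet}, their period is $O(\log(1/\delta))$.

\emph{Step 5. The coordinate $t$.}
Over $Q_2\cup Q_3$, equation \eqref{eq:tdot} gives $\dot t=c'\dot x+O(\delta)$. Elsewhere it gives $\dot t=-c'+\chi_1(I\circ c)'$. The coordinate $x$ is monotone along the orbit, and $|\dot x|=1$ in the band for the unmodified flow. Therefore
\[
 \oint_{\gamma_s}|\dot t|\,d\tau\le |c'|\,T(c)+|(I\circ c)'|+O(\delta|\log\delta|)
 =2|(I\circ c)'(s)|+O(\delta|\log\delta|).
\]
Thus $|t|\le L$ on every $\gamma_s$, and $|t|=O(\delta|\log\delta|)$ on $\gamma_{s_j\pm\delta}$.

\emph{Step 6. Comparison across a gap.}
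Remove fixed squares around the two saddles of $\vartheta$ and the $k+1$ corners. Both functions $F_\delta(\cdot,s_j\pm\delta)$ are $O(\delta)$-close to $F_*(\cdot,s_j)$ in $C^2$. Outside the squares, each of the two orbits follows each arc of $\Gamma\cap\{s=s_j\}$ once. With their time parametrizations, corresponding arcs are $O(\sqrt\delta)$-close. Their contribution to (iii) is therefore $O(\varpi(\sqrt\delta))\|u\|_\varpi$.

At a saddle of $\vartheta$, each orbit contains all four half-branches, at the levels $\delta^m$ and $-\delta^m$ respectively. At the $i$th corner, each contains the two half-branches along the positive half-axes, at the levels $\epsilon_i(s_j\pm\delta)$. In every case the ratio $|v_+/v_-|$ of the two levels tends to $1$. For $i\ge1$ this holds because $r_i\to i$, and for $i=0$ it follows from \eqref{eq:T}.

All these levels lie between $\delta^K$ and $\delta^2$ in absolute value, for a fixed $K$. By Step 5, points with the same parameter $\rho$ are $O(\sqrt\delta)$ apart. Hence \eqref{eq:saddle} bounds the contribution of the squares by
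\[
 C\bigl(\varpi(\sqrt\delta)\,|\log\delta|+o(1)\bigr)\|u\|_\varpi .
\]
The coefficient tends to zero by the hypothesis on $\varpi$. This proves (iii).
\end{proof}

\section{Nonexistence of regular densities and the first Chern class}\label{sec:sharp}
We place infinitely many disjoint copies of the model in $M$. More precisely, we construct the following data.
\begin{quote}
$(*)$ For each $k\ge2$ and small $\delta$, a smooth function $h_{k,\delta}$ on $M$, supported in an open set $U_k$, with $\|h_{k,\delta}\|_{C^k}\le C_k$. The sets $U_k$ are pairwise disjoint. The function $h_{k,\delta}$ has regular periodic orbits $\gamma_s$ as in Proposition~\ref{prop:model}. On a fixed region containing all these orbits in a compact subset, a representative of $c_1(M)$ has the form $\eta=2\eta_0+\lambda\omega+d\beta$.
\end{quote}

\subsection{The four-dimensional example}
Take $\ell=1$ and $v_0(s)=s$, and let $M=N\times S^1\times S^1$ be the quotient of the model by $t\mapsto t+1$. The closed form $\alpha$ has integral periods, so a change of the coordinate $t$ turns $\omega_0$ into $\sigma+ds\wedge dt$. By Moser's theorem, this is the manifold in (a). Its first Chern class is represented by $-2\sigma=2\eta_0-2\omega_0$.

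Here $\Gamma_0$ is the graph $s=I(\vartheta)$. Its translates by $2^{-k}$ in the $s$-direction have pairwise disjoint neighborhoods. Translation in $s$ preserves $\omega_0$ and $\eta_0$. Applying Proposition~\ref{prop:model} in the $k$th neighborhood gives $(*)$.

\subsection{Embedding the model in higher dimensions}
We use the following theorem of Gromov \cite[3.4.2(B)]{Gr}; see \cite[Theorem 12.1.1]{EM}.

\begin{theorem}[Gromov]\label{thm:gromov}
Let $(W,\omega_0)$ be an open symplectic manifold with $\dim W\le\dim M-2$. Let $\iota:W\to M$ be an embedding with $\iota^*[\omega]=[\omega_0]$. Suppose that $d\iota$ is homotopic, through bundle monomorphisms, to one that pulls $\omega$ back to $\omega_0$. Then $\iota$ is isotopic to an embedding that pulls $\omega$ back to $\omega_0$.
\end{theorem}

Assume (b). Changing the sign of $C$ if necessary, write $c_1(C)=-\ell$ with $\ell\ge1$. Represent $2C$ by a map from a closed connected oriented surface. By adding handles, we may assume its genus is $q+1$, with $q\ge\ell$ and $q\equiv\ell\pmod2$. Choose $v_0$ with exactly $q$ crossing times.

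Choose a small $\delta_0>0$ and a smooth $\hat c$ with $|\hat c-c_0|<\delta_0$ and the same crossing times. We can arrange that $\hat c'\ne0$ wherever $\hat c$ is within $2\delta_0$ of $\Z$. Then $\hat F=\vartheta-\hat c(s)-\chi_1b_0(s)$ has no critical points in $\{|\hat F|\le2\delta_0\}$. So
\[
 V=\{|\hat F|<\delta_0\}\quad\text{and}\quad \hat V=\{|\hat F|<2\delta_0\}
\]
are tubular neighborhoods of the closed surface $\Sigma=\{\hat F=0\}$, and $\Gamma_0\subset V$.

The function $s$ on $\Sigma$ has connected fibers and $2q$ critical points, all saddles. Thus $\Sigma$ is connected of genus $q+1$. Orient it by $ds\wedge d\tau$. Its projection to $N$ then has degree $\ell$, and
\[
 \int_\Sigma\sigma=\ell,\qquad\int_\Sigma\eta_0=-\ell,\qquad\int_\Sigma\omega_0=0 .
\]
Let $W=\hat V\times(-L-3,L+3)$, which retracts onto $\Sigma$. The symplectic bundle $TW$ is the sum of the pullback of $TN$ and a trivial line. Hence $c_1(TW)(\Sigma)=-2\ell$.

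The map $W\to\Sigma\to M$ representing $2C$ therefore pulls $[\omega]$ back to $[\omega_0]$ and $c_1(M)$ back to $c_1(TW)$. Symplectic vector bundles over a surface are classified by their rank and $c_1$. So this map is covered by a symplectic monomorphism $TW\to TM$.

Hirsch's theorem gives an immersion in the same homotopy class of monomorphisms. Since $\dim M\ge6$, a generic such immersion embeds $\Sigma$, and hence a neighborhood of $\Sigma$. Shrinking $W$ into that neighborhood by an isotopy gives an embedding to which Theorem~\ref{thm:gromov} applies.

The normal bundle of the resulting symplectic embedding has $c_1=0$, so it is trivial. By the symplectic neighborhood theorem, $M$ contains a product
\[
 V\times(-L-2,L+2)\times B,
\]
where $B\subset\R^{2n-4}$ is a small ball. On this product $H^2$ is spanned by $[\eta_0]$. Evaluating on $\Sigma$ shows that any representative of $c_1(M)$ has the form $2\eta_0+d\beta$ there.

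Choose pairwise disjoint balls $B_k$ in a compact subset of $B$, with centers $p_k$. Let $\beta_k\in C_c^\infty(B_k)$ equal one near $p_k$. Let $\chi(t)$ be supported in $[-L-1,L+1]$ and equal to one near $[-L,L]$. The functions $h_{k,\delta}=\beta_k\,\chi(t)\,F_\delta$, with the orbits $\gamma_s\times\{p_k\}$, give $(*)$.

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Use $(*)$ and put $\lambda_k=2^{-k}/C_k$. This number does not depend on $\delta$. We can therefore choose $\delta_k<1/k$ so small that the constant in Proposition~\ref{prop:model}(iii) for the $k$th copy is at most $\lambda_k/k$. The series
\[
 h=\sum_{k\ge2}\lambda_kh_{k,\delta_k}
\]
converges in $C^\infty(M)$.

Suppose that some equivariant moment map has a density in $C^\varpi$. By Proposition~\ref{prop:reduction}, equation \eqref{eq:coh} has a solution $u\in C^\varpi$. The function $\tilde u=u+\beta(X_h)$ is of class $C^\varpi$ on a compact set containing all the orbits.

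For the orbits of the $k$th copy, let $U(s)$ be the integral of $\tilde u$ over $\gamma_s$ with respect to the time of $X_h$. This is $\lambda_k^{-1}$ times the integral in Proposition~\ref{prop:model}(iii). Hence
\[
 |U(s_j+\delta_k)-U(s_j-\delta_k)|\le C'/k,
\]
with $C'$ independent of $k$.

Over each component of $P_{\delta_k}$ we have $\eta_0=d\bigl(s(dt+\alpha)\bigr)$. By Lemma~\ref{lem:orbits} and Proposition~\ref{prop:model}(ii), $U(s)-2\ell s$ is constant on each component. Adding the increments of $U$ around the circle gives
\[
 2\ell\,(1-2q\delta_k)\le qC'/k .
\]
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Proposition~\ref{prop:reduction} shows that (i) implies (ii), and (ii) implies (iii). Suppose that (i) fails. The kernel of $[\omega]$ on $H_2(M;\R)$ is spanned by integral classes, and $c_1$ does not vanish on it. So condition (b) holds. Theorem~\ref{thm:sharp}, with $\varpi(r)=|\log r|^{-2}$ near $0$, shows that (iii) fails.
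\end{proof}

\section{Regularity of the long-time phase}\label{sec:goto}
The moment map of~\cite{Go3} has a density equal to a smooth function minus $2r_h^0(J)$, where $r_h^0(J)=\lim_{T\to\infty}a_J(T,\cdot)/T$. In this section $a_J(T,x)$ is the continuous lift, vanishing at $T=0$, of the phase of $\det_{\mathbb C}(D\varphi_T)^{1,0}$ relative to parallel transport for the canonical Hermitian connection.

\begin{remark}
The function $r_h^0(J)$ always agrees with a log-H\"older function modulo the annihilator of $\g_h$. To see this, let $\Delta_t$ be the left side of \eqref{eq:defect} for this $a_J$. It is smooth and $O(t^2)$, and it is bounded by $n\pi/2$ \cite[Section 3]{Go3}. Its $x$-derivative grows at most exponentially, because the determinant has modulus at least one. The arguments of Proposition~\ref{prop:log} and \eqref{eq:frullani} then give the log-H\"older representative
\[
 \partial_Ta_J(0,\cdot)+\frac1{2\log2}\int_0^\infty\Delta_t\,\frac{dt}{t^2}.
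\]
\end{remark}

On a surface some equivariant moment map has a smooth density, but it need not be this one. For Morse weights, \cite[Problem 1.3]{Go3} has the following answer.

\begin{proposition}
Let $h$ be a Morse function on a closed connected symplectic surface, and let $J\in\A(M,\omega)$. If $h$ has no saddle, then $r_h^0(J)$ agrees with a smooth function modulo the annihilator of $\g_h$. If $h$ has a saddle, then it agrees with no function in $C^\varpi$, for any $\varpi$ as in Theorem~\ref{thm:sharp}.
\end{proposition}
\begin{proof}
The map $D\varphi_T$ preserves $X_h$, and its complex linear part dominates its antilinear part. So $a_J(T,x)$ differs by less than $\pi/2$ from the total turning of $X_h$ relative to parallel transport. On a regular level circle $\gamma$, therefore, $r_h^0(J)$ equals the total geodesic curvature $k(\gamma)$ divided by the period.

Suppose that $u\in C^\varpi$ represents the same functional. After adding a constant to $u$, we have $\oint_\gamma u\,d\tau=k(\gamma)$ for every regular level circle. Consider a component of a critical level containing $j\ge1$ saddles. Subtract the sum over the adjacent circles at distance $E$ below it from the sum over those at distance $E$ above it. By Gauss--Bonnet, this difference for $k(\gamma)$ tends to $\pm2\pi j$ as $E\to0$. For $\oint u\,d\tau$ it tends to zero by \eqref{eq:saddle}, applied in Morse charts with the density of $\omega$ absorbed into $u$. This is a contradiction.

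If $h$ has no saddle, then $M$ is a sphere. By the isochore Morse lemma~\cite{CV}, $h$ is a smooth function of the moment map of a circle action. For $J$ invariant under this action, both $k(\gamma)$ and the reciprocal of the period are smooth functions of that moment map. So $r_h^0(J)$ is smooth. By \eqref{eq:modified}, changing $J$ changes the functional by one with a smooth density.
\end{proof}

\end{document}
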